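# A direct proof of free boundary regularity in the parabolic fractional obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Barrios, Figalli and Ros-Oton on the free boundary in the obstacle problem for $\partial_t+(-\Delta)^s$, $s>\frac12$. The proof takes no blow-up limits, classifies no global solutions, and uses no earlier regularity theorem for obstacle problems. It rests on the inequality $D^2_{x,t}(u-\varphi)\ge -K\,\partial_tu\,\mathrm{Id}$, which follows from the maximum principle. It also improves the growth bound at non-regular points from $r^{2-\varepsilon}$ to $r^2$.

## 1. Introduction

Let $s\in(\frac12,1)$, and let $\varphi\in C^4(\mathbb R^n)$ have bounded derivatives of orders $1$ to $4$. Let $u$ be the solution of

$$\min\{\partial_tu+(-\Delta)^su,\;u-\varphi\}=0\quad\text{for }t>0,\qquad u(\cdot,0)=\varphi .$$

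The solution on a finite interval $(0,T]$ is the restriction of this one. The free boundary is $\Gamma=\partial\{u>\varphi\}\cap\{t>0\}$. We write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^{2s},t_0+r^{2s})$.

**Theorem.** *There is $\alpha=\alpha(n,s)>0$ with the following property. At every $(x_0,t_0)\in\Gamma$, one of two alternatives holds for all small $r$:*

$$\text{(i)}\quad 0<c\,r^{1+s}\le\sup_{Q_r(x_0,t_0)}(u-\varphi)\le C\,r^{1+s},\qquad\qquad\text{(ii)}\quad \sup_{Q_r(x_0,t_0)}(u-\varphi)\le C\,r^2 .$$

*The points satisfying (i) form an open subset of $\Gamma$. Near each of them, after a rotation in $x$, $\Gamma$ is a graph $x_n=G(x',t)$ with $G\in C^{1,\alpha}_{x',t}$. Moreover $u\in C^{1+s}_{x,t}$ near such a point, and*

$$u(x,t)-\varphi(x)=c_0\big((x-x_0)\cdot e+a(t-t_0)\big)_+^{1+s}+o\big(|x-x_0|^{1+s+\alpha}+|t-t_0|^{1+s+\alpha}\big)$$

*with $c_0>0$, $e\in\mathbb S^{n-1}$ and $a>0$.*

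### Previous results

With $C_\varepsilon r^{2-\varepsilon}$ in (ii), this is the main theorem of Barrios, Figalli and Ros-Oton [BFR]. They classify convex global solutions, using the extension [CS] and the elliptic classification of Caffarelli, Salsa and Silvestre [CSS], and transfer the result to $u$ by blow-up. They also use the optimal spatial regularity of Caffarelli and Figalli [CF], which rests on a monotonicity formula, and two boundary regularity theorems of Ros-Oton and Serra [RS1]. Openness and the regularity of $\Gamma$ in time each need a further argument.

Figalli, Ros-Oton and Serra [FRS] gave a second proof of the dichotomy, again with $r^{2-\varepsilon}$, and of the regularity of $\Gamma$. They avoid the extension and monotonicity formulas. Instead they establish a general parabolic boundary Harnack inequality and iterate a quantitative classification of blow-ups. Their method also covers other kernels and $s=\frac12$, which we do not treat. Kukuljan [K] proved higher regularity near regular points. Ros-Oton and Torres-Latorre [RT] treated $s<\frac12$.

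### What is new

Put $v=u-\varphi$. The proof has three steps.

1. The maximum principle gives $|\nabla_xv|\le Kv_t$ and $D^2_{x,t}v\ge-Kv_t\,\mathrm{Id}$ near *every* free boundary point. Hence $\Gamma$ is a semiconcave graph $t=\tau(x)$. The dichotomy becomes elementary: either $\tau(x)\le t_0+C|x-x_0|^2$, or $\partial_ev\ge c\,v_t$ nearby for some spatial direction $e$. The second condition is open.
2. In the first case, testing the equation with one explicit function gives (ii).
3. In the second case, the Hessian bound makes $v_t$ almost monotone in a cone of directions. A short oscillation lemma then gives both the space-time regularity of $\Gamma$ and the expansion.

To our knowledge, the Hessian bound, the semiconcavity of $\tau$, the argument of step 2 and the exponent $2$ in (ii) are new. We quote only the classical linear facts in Section 2 and Whitney's extension theorem. In particular, we quote no boundary regularity or boundary Harnack theorem.

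### Borrowed ideas

The following ideas are not ours, although we prove what we use. Semiconvexity appears in [CF, ACM, BFR]. Describing $\Gamma$ as a graph in time through a cone of monotonicity goes back to [C] and, for nonlocal equations, to [RT]. Lemma 2 is in the spirit of [Si, CRS], and the iteration in Lemma 8 follows the pattern of [B, RS2]. The test function in Section 4 is the Poisson kernel of the conjugate equation in [CS], an equation also used in [BFR]. The barriers in Section 6 are of the type used in [RS1]. The final $L^1$ to $L^\infty$ step adapts the time regularity argument of [BFR].

## 2. Notation and linear facts

We write $p=(x,t)$ and $p_i=(x_i,t_i)$. The spatial gradient is $\nabla$ and the space-time gradient is $D$. Set

$$H=\partial_t+(-\Delta)^s,\qquad k_r(x)=c_{n,s}\,(r^2+|x|^2)^{-n/2-s},$$

so that $k_0$ is the kernel of $(-\Delta)^s$. Inequalities involving $H$ are meant in the sense of distributions. For continuous functions this is equivalent to the viscosity sense.

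In (L1)–(L3), $W$ is a bounded function on a slab $\mathbb R^n\times I$. In (L1) and (L2) it is continuous.

**(L1) Touching.** Suppose $W$ attains its maximum at an interior point $(x,t)$, and $HW\le A$ nearby with $A$ continuous. Then
$$\int\big(W(x,t)-W(y,t)\big)k_0(x-y)\,dy\le A(x,t).$$

**(L2) Maximum principle.** If $W\le0$ initially and $HW\le0$ in $\{W>0\}$, then $W\le0$. Also, if $U$ is open and $HW\le A$ in $U\cap\{W>0\}$ for a constant $A\ge0$, then $HW_+\le A$ in $U$.

**(L3) Interior estimates.** $W$ is continuous in any open set where $HW$ is bounded. If $W\ge0$ and $HW\le A$ in $Q_{2r}$ for a constant $A\ge 0$, then
$$\sup_{Q_r}W\le C_r\Big(A+\int_{|t|<(2r)^{2s}}\int_{\mathbb R^n}W\,k_1\,dx\,dt\Big).$$
To see this, let $P$ be the heat kernel of $H$, and let $0\le\chi\in C_c^\infty(Q_r)$ equal $1$ near $0$. The standard bounds on $P$ give $H(\chi P)=\delta_0+Z$ with $|Z|\le C_rk_1(x)$ and $Z=0$ unless $0\le t\le r^{2s}$. Both claims follow from $W=(\chi P)*HW-Z*W$.

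**(L4) Powers** (see [FR]). In one dimension, $(-\Delta)^sz_+^\beta=-\nu_\beta z^{\beta-2s}$ for $z>0$. Here $\nu_s=0$, and $\nu_\beta>0$ for $s<\beta<2s$.

**(L5) The Sobolev extremal** (see [L]). For $0<2\sigma<n$ there is $c>0$ with
$$(-\Delta)^\sigma(1+|x|^2)^{\sigma-n/2}=c\,(1+|x|^2)^{-\sigma-n/2}.$$

Let $v=u-\varphi$, $f=-(-\Delta)^s\varphi$ and $\Omega=\{v>0\}$. Since $2s>1$, the functions $f,\nabla f,\nabla^2f$ are bounded, and hence so is $(-\Delta)^sf$. We use only the defining properties of the solution: $v$ is continuous, bounded on bounded time intervals, and

$$v\ge0,\qquad v(\cdot,0)=0,\qquad Hv\ge f,\qquad Hv=f\ \text{ in }\Omega. \tag{1}$$

Applying (L1) to $-v$ gives

$$\int v(y,t)\,k_0(x-y)\,dy\le-f(x)\qquad\text{for }(x,t)\in\Gamma. \tag{2}$$

We always work on a bounded time interval. Unless stated otherwise, constants may depend on this interval, on $n,s,\varphi$, and on the point $p_0$ under study.

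## 3. The time derivative controls the geometry

**Lemma 1.** *We have $tf-Ct^2\le v\le t\sup f_+$, and*
$$0\le v_t\le C,\qquad|\nabla v|\le C,\qquad D^2v\ge-C\,\mathrm{Id}.$$

*Proof.* Each of the functions
$$tf-Ct^2-v,\qquad v-t\sup f_+,$$
$$v(x,t)-v(x+y,t+\theta)-Ct|y|,\qquad v(x,t+\theta)-v(x,t)-\theta\sup f_+\qquad(\theta\ge0)$$
is a subsolution where it is positive. Taken in this order, each is nonpositive at $t=0$. So (L2) gives everything except the Hessian bound.

For that bound, extend $v$ by $tf(x)$ for $t<0$. The extension is continuous across $t=0$, so $Hv\ge f-Ct_-$ for all $t$. For $\xi=(y,\theta)$ with $\theta\ge0$ and $|\xi|\le1$, consider on $\{t\ge0\}$ the function
$$w_\xi(p)=2v(p)-v(p+\xi)-v(p-\xi).$$
In $\Omega$ we have
$$Hw_\xi\le C|y|^2+C(\theta-t)_+. \tag{3}$$
Suppose $v(p)=0$. If $t\ge\theta$, then $w_\xi(p)\le0$. If $0\le t<\theta$, monotonicity in time and the lower bound on $v$ give
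$$w_\xi(p)\le-v(x+y,\theta-t)+(\theta-t)f(x-y)\le C\theta|y|+C\theta^2 .$$
So (L2) applies to $w_\xi-C|\xi|^2(1+t)-C\int_0^t(\theta-t')_+\,dt'$. It yields $w_\xi\le C|\xi|^2$. ∎

The next lemma is our comparison tool. We use it in Proposition 3, in Lemma 8 and in Section 6.

**Lemma 2.** *Fix an interval $I=(T_1,T_2)$, bounded open sets $Q'\Subset Q\subset\mathbb R^n\times I$, and $0\le\eta\in C_c^\infty(\mathbb R^n)$ with $\int\eta=1$. There are $K,\delta>0$, depending only on these data and on $n,s$, such that the following holds.*

*Let $U\subset \mathbb R^n\times I$ be an open set containing $\operatorname{supp}\eta\times I$. Let $g,w$ be bounded and continuous on $\mathbb R^n\times\overline I$, with*
$$g\ge0,\qquad Hg\ge-\delta\ \text{ in }U,\qquad\int\eta\,g(\cdot,T_1)\ge1,$$
$$w\le1,\qquad Hw\le1\ \text{ in }Q\cap U,\qquad w\le0\ \text{ in }Q\setminus U.$$
*Then $w\le Kg$ in $Q'$.*

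*Proof.* The function $(-\Delta)^s\eta$ is continuous, and negative on $\{\eta=0\}$. Hence $(-\Delta)^s\eta\le C\eta$. Therefore $m(t)=\int\eta\,g(\cdot,t)$ satisfies $m'\ge-\delta-Cm$. For small $\delta$ this gives $m\ge m_0>0$ on $I$.

Take a smooth $\zeta\ge0$ that vanishes on $Q'$ and equals $1$ outside a compact subset of $Q$. Suppose $W=w-\zeta-Kg$ is positive somewhere. Then it attains a positive maximum at some $(x,t)\in Q\cap U$. Since $k_0(x-y)\ge c\,\eta(y)$ and $-W\ge Kg-1$, (L1) gives
$$1+\|H\zeta\|_\infty+K\delta\ \ge\ c\int\big(W(x,t)-W(y,t)\big)\eta(y)\,dy\ \ge\ c\,(Km_0-1).$$
This is false if $K$ is large and $\delta\le1/K$. ∎

From now on we assume $\Gamma\ne\emptyset$.

**Proposition 3.** *For every open $Q'\Subset\mathbb R^n\times(0,\infty)$ there is $K$ such that, as distributions in $Q'$,*
$$v\le Kv_t,\qquad|\nabla v|\le Kv_t,\qquad D^2v\ge-Kv_t\,\mathrm{Id}. \tag{4}$$

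*Proof.* Since $v\not\equiv0$, Lemma 1 shows that $\{f>0\}$ is nonempty. It also shows that $\{f>0\}\times(0,\infty)\subset\Omega$. In Lemma 2 take $\eta$ supported in $\{f>0\}$, $I=(0,T_2)$, $Q\Subset\mathbb R^n\times I$ and $U=\Omega\cap\{t<T_2\}$.

For small $\theta>0$ let
$$g=\frac{v(x,t+\theta)-v(x,t)}{\theta}.$$
Then $g\ge0$, $Hg\ge0$ in $\Omega$, and $\int\eta\,g(\cdot,0)\ge\int\eta f-C\theta\ge c>0$. Let $w$ be any of
$$v,\qquad\frac{v(x,t)-v(x+\theta e,t)}{\theta},\qquad\frac{w_{\theta\xi}}{\theta^2}\qquad(|e|=|\xi|=1).$$
By the proof of Lemma 1, $w\le C$ on the whole slab. By (1) and (3), $Hw\le C$ in $Q\cap\Omega$. Finally, $w\le0$ in $Q\setminus\Omega$, because $v\ge0$.

Lemma 2, applied to fixed multiples of $g$ and $w$, gives $w\le Kg$ in $Q'$ with $K$ independent of $\theta,e,\xi$. Let $\theta\to0$. ∎

Each first derivative $\partial v$ is bounded and satisfies $H\partial v=\partial f$ in $\Omega$. So $v\in C^1(\Omega)$ by (L3), and $v_t>0$ in $\Omega$ by (4). For $p_1\in\Gamma$, let $N(p_1)$ be the set of limit points of $\nabla v(p)/v_t(p)$ as $\Omega\ni p\to p_1$. By (4), this set is nonempty and compact.

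**Lemma 4.** *Near any $p_0\in\Gamma$ we have $\Omega=\{t>\tau(x)\}$ with $\tau$ Lipschitz. There are $\Lambda,\lambda_0>0$ such that, for all $p_1\in\Gamma$ near $p_0$ and all $b$ in the convex hull of $N(p_1)$,*
$$\tau(x_1+y)\le t_1-b\cdot y+\Lambda|y|^2\qquad\text{for }|y|\le\lambda_0. \tag{5}$$

*Proof.* By (4), near $p_0$ the function $v$ is nondecreasing in every direction $(y,\theta)$ with $\theta\ge K|y|$. This gives the first claim, with Lipschitz constant $K$.

Let $p\in\Omega$ be near $p_0$, let $b=\nabla v(p)/v_t(p)$, and let $|e|=1$. Consider the parabola
$$X(\lambda)=p+(\lambda e,\,-\lambda\,b\cdot e+\Lambda\lambda^2),\qquad 2\Lambda=K(K+2)^2,\qquad 0\le\lambda\le\lambda_0 .$$
If $\lambda_0$ is small, the parabola stays where (4) holds, and $|X'|\le K+2$. The mollifications $\tilde v$ of $v$ also satisfy (4), so
$$(\tilde v\circ X)''=D^2\tilde v(X',X')+2\Lambda\tilde v_t\ge0 .$$
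Hence $v\circ X$ is convex. Its derivative at $0$ vanishes, so $v\circ X\ge v(p)>0$. This says that $\tau(x+y)<t-b\cdot y+\Lambda|y|^2$ for $|y|\le\lambda_0$.

Letting $p\to p_1$ proves (5) for $b\in N(p_1)$. Since (5) is affine in $b$, it passes to the convex hull. ∎

**Definition.** A point $p_0\in\Gamma$ is *regular* if there are $e\in\mathbb S^{n-1}$ and $c>0$ such that $\partial_ev\ge c\,v_t$ in $\Omega$ near $p_0$.

The regular points form an open subset of $\Gamma$. If $0$ is not in the convex hull of $N(p_0)$, a separating hyperplane shows that $p_0$ is regular. Thus **at a non-regular point, (5) holds with $b=0$.**

## 4. Non-regular points

**Proposition 5.** *If $p_0\in\Gamma$ is not regular, then $\sup_{Q_r(p_0)}v\le Cr^2$ for small $r$.*

*Proof.* Move $p_0$ to the origin, so that $\tau(x)\le\Lambda|x|^2$ near $0$. Put $\sigma=1-s$, and note that $\sigma<\frac12<s$.

*Step 1: the test function.* Let
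$$q_r(x)=c\,r^{2\sigma}(r^2+|x|^2)^{-n/2-\sigma},\qquad\int q_r=1 .$$
Apply $(-\Delta)^s$ to (L5) and rescale. Since $s+\sigma=1$,
$$-(-\Delta)^sq_r=c'\Delta(r^2+|x|^2)^{\sigma-n/2}=c''\,\frac{|x|^2-\frac n{2s}r^2}{(r^2+|x|^2)^{n/2+s+1}},$$
with $c''$ independent of $r$. As $r\to0$ we have $q_r\to\delta_0$, so the left side tends to $k_0$ away from the origin. Hence $c''=c_{n,s}$, and
$$-(-\Delta)^sq_r\le k_r\le Cr^{-2s}q_r. \tag{6}$$

*Step 2: a differential inequality.* Here $v_t$ denotes the right derivative. By semiconvexity it exists everywhere, is right-continuous in $t$, and satisfies $v_t(x,t)\le v_t(x,t+\theta)+C\theta$. By (1) and right-continuity,
$$\mu_t:=v_t(\cdot,t)+(-\Delta)^sv(\cdot,t)-f$$
is, for every $t$, a nonnegative measure supported in $\{v(\cdot,t)=0\}$. Define
$$E_r(t)=\int q_r\,\big(v(\cdot,t)-v(\cdot,0)\big),\qquad F_r=\int(k_0-k_r)\,v(\cdot,0),\qquad S_r=r^{2\sigma}+\sup_{0\le t\le1}\int q_r\,d\mu_t .$$
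Since $f$ is bounded and Lipschitz and $2\sigma<1$, inequality (2) gives
$$\int q_rf\le f(0)+Cr^{2\sigma}\le-\int k_0\,v(\cdot,0)+Cr^{2\sigma}.$$
Test the definition of $\mu_t$ with $q_r$. This is justified by a cutoff, since $q_r\in W^{2,1}$ and $v,v_t,f$ are bounded. Using (6), we get for $0\le t\le1$
$$E_r'(t)\le\int q_r\,d\mu_t+\int q_rf+\int k_r\,v(\cdot,t)\le CS_r-F_r+Cr^{-2s}E_r(t).$$
Both $E_r'$ and $F_r$ are nonnegative, and $E_r(0)=0$. Gronwall's inequality therefore gives
$$E_r(t)\le C\,t\,S_r\quad\text{for }0\le t\le r^{2s},\qquad F_r\le CS_r. \tag{7}$$

*Step 3: $S_r\le Cr^{2\sigma}$.* Let $\eta_R=\eta_1(\cdot/R)$, where $\eta_1$ is smooth and $\mathbf 1_{B_1}\le\eta_1\le\mathbf 1_{B_2}$. Then $|(-\Delta)^s\eta_R|\le CR^{n-2s}q_R$. Fix a small $R_0$. For $R\ge R_0$, testing with $\eta_R$ gives $\mu_t(B_R)\le CR^n$.

For $R\le R_0$ put $\theta=5\Lambda R^2$; we may assume $2\theta\le R^{2s}$. Since $\tau(x)\le\Lambda|x|^2$, the measure $\mu_t$ vanishes on $B_{2R}$ for $t\ge\theta$. For $0\le t\le\theta$ it follows that
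$$\mu_t(B_R)\le\int\eta_R\,d(\mu_t-\mu_{t+\theta})\le C\theta R^n+\int\big(v(\cdot,t+\theta)-v(\cdot,t)\big)\,|(-\Delta)^s\eta_R| .$$
Hence, for all $t\in[0,1]$,
$$\mu_t(B_R)\le CR^{n+2}+CR^{n-2s}E_R(10\Lambda R^2). \tag{8}$$
On the other hand, a dyadic decomposition gives
$$\int q_r\,d\mu_t\le Cr^{2\sigma}\sum_{j\ge0}\frac{\mu_t(B_{2^jr})}{(2^jr)^{n+2\sigma}}. \tag{9}$$

We use these estimates twice. First, the trivial bound $E_R(t)\le Ct$ in (8) gives $\mu_t(B_R)\le CR^{n+2\sigma}$. So (9) gives $S_r\le Cr^{2\sigma}|\log r|\le Cr^\sigma$. Now (7) and (8) give $\mu_t(B_R)\le CR^{n+3\sigma}$ for $R\le R_0$. The sum in (9) is then bounded, so $S_r\le Cr^{2\sigma}$.

*Step 4: conclusion.* On $B_r$ we have $q_r\ge cr^{-n}$ and $k_0-k_r\ge cr^{-n-2s}$. So (7) gives
$$r^{-n}\int_{B_r}v(\cdot,r^{2s})\le CE_r(r^{2s})+Cr^{2s}F_r\le Cr^{2s+2\sigma}=Cr^2 .$$
By semiconvexity, $v(x,t)$ is at most its average over $B_{r/2}(x)$ plus $Cr^2$. Since $v$ is nonnegative and nondecreasing in $t$, we get $v\le Cr^2$ in $Q_{r/2}$. ∎

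**Corollary 6.** *$v\in C^1(\mathbb R^n\times(0,\infty))$.*

*Proof.* Let $(b,b_0)\in\mathbb R^n\times[0,\infty)$ be a limit point of $Dv(p)$ as $\Omega\ni p\to p_0\in\Gamma$. It suffices to show that it vanishes. By semiconvexity,
$$v(p_0+\xi)\ge(b,b_0)\cdot\xi-C|\xi|^2 .$$
The integral in (2) is finite and $2s>1$, so $b=0$. If $p_0$ is regular, the definition then gives $b_0=0$. Otherwise Proposition 5 gives $v(x_0,t_0+\theta)\le C\theta^{1/s}=o(\theta)$, and again $b_0=0$. ∎

## 5. An oscillation lemma at regular points

Write $h=v_t$. It is bounded and continuous for $t>0$, with $\{h>0\}=\Omega$ and $Hh=0$ in $\Omega$.

Fix a regular point $p_0$, with direction $e$. For $\xi$ close to $(e,0)$, regularity and (4) give, near $p_0$,
$$c\,h\le\partial_\xi v\le Ch,\qquad\partial_{\xi\xi}v\ge-C\,\partial_\xi v .$$
Integrating the second inequality along a segment gives
$$\partial_\xi v(p+r\xi)\ge \exp(-Cr)\,\partial_\xi v(p), \tag{10}$$
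and hence $h(p+r\xi)\ge c\,h(p)$.

A point of $Q_{\kappa r}(x_1+re,t_1)$ differs from a point of $Q_{\kappa r}(x_1,t_1)$ by $r(y,\theta)$, where $|y-e|\le2\kappa$ and $|\theta|\le2r^{2s-1}$. Since $2s>1$, there are therefore $\kappa\in(0,\frac14]$ and $r_*>0$ such that
$$\inf_{Q_{\kappa r}(x_1+re,\,t_1)}h\ \ge\ \kappa\sup_{Q_{\kappa r}(x_1,t_1)}h\qquad\text{for all }p_1\text{ near }p_0\text{ and }r\le r_*. \tag{11}$$

In this section we call a constant *universal* if it depends only on $n,s,\kappa$. Given $p_1\in\Gamma$ near $p_0$, move it to the origin and set
$$M(r)=\sup_{Q_r}h>0,\qquad h_r(x,t)=\frac{h(rx,r^{2s}t)}{M(r)},\qquad Q^*=Q_{\kappa/4}(e/4,0).$$

**Lemma 7.** *There are universal $\epsilon,c,C>0$ such that, for all small $r$, uniformly in $p_1$,*
$$M(r)\ge r^{2s-\epsilon},\qquad h_r\ge c\ \text{ in }Q^*,\qquad h_r(x,t)\le C(1+|x|)^{2s-\epsilon}\ \text{ for }|t|<1 .$$

*Proof.* By (11), $h_r>0$ in $Q^*$, so $Hh_r=0$ there. Fix $0\le\phi\in C_c^\infty(Q^*)$ with integral $1$. Then
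$$\iint h_r\,\big(-\phi_t+(-\Delta)^s\phi\big)=0 .$$
The region $|x|<1$ contributes at most $C$. For $|x|\ge1$, the bracket is at most $-c|x|^{-n-2s}\int\phi(y,t)\,dy$. Moreover, (11) at scale $r|x|$ gives
$$h_r(x,t)\ge\kappa\,\frac{M(\kappa r|x|)}{M(r)}\qquad\text{if}\quad\frac1\kappa\le|x|\le\frac{r_*}r,\quad\Big|\frac x{|x|}-e\Big|<\kappa,\quad|t|<1 .$$
Integrating over this cone, we obtain
$$\Phi(r):=\int_r^{\kappa r_*}\frac{M(R)}{R^{1+2s}}\,dR\le C\,\frac{M(r)}{r^{2s}}=-Cr\,\Phi'(r)$$
with $C$ universal. So $r^{2\epsilon}\Phi(r)$ is nonincreasing for a universal $\epsilon\in(0,s)$. Also $\Phi(R)\ge cM(R)R^{-2s}$ for $R\le R_*:=\kappa r_*/2$. Therefore
$$M(R)\le C(R/r)^{2s-2\epsilon}M(r)\qquad\text{for }r\le R\le R_*. \tag{12}$$

For $p_1$ near $p_0$, the number $M(R_*)$ is bounded below. So (12) shows that $r^{\epsilon-2s}M(r)\to\infty$ uniformly as $r\to0$, which gives the first claim. The second follows from (11) and (12). The third follows from (12) when $r(1+|x|)\le R_*$. Otherwise, for small $r$,
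$$h_r\le\|h\|_\infty/M(r)\le(R_*/r)^{2s-\epsilon}\le(1+|x|)^{2s-\epsilon}.\qquad∎$$

**Lemma 8.** *Let $w^+,w^-$ be bounded and continuous on $\mathbb R^n\times J$, where $J$ is an open interval containing $t_0$. Suppose that near $p_0$, for some $A,\gamma>0$,*
$$|w^\pm|\le Ah,\qquad|w^+-w^-|\le A\operatorname{dist}(\cdot,\Gamma)^\gamma\,h,\qquad Hw^+\ge-A\ \text{ and }\ Hw^-\le A\ \text{ in }\Omega .$$
*Then for each $p_1\in\Gamma$ near $p_0$ there is a number $L(p_1)$ such that*
$$|w^\pm(p)-L(p_1)h(p)|\le C|p-p_1|^\alpha\,h(p)\qquad\text{for }p\text{ near }p_0 .$$
*Here $\alpha=\alpha(n,s,\kappa,\gamma)>0$, and $C$ is independent of $p_1$.*

*Proof.* Multiply $w^\pm$ by a spatial cutoff equal to $1$ near $x_0$. This changes $Hw^\pm$ by a bounded amount near $p_0$. After enlarging $A$ and shortening $J$, we may thus assume $|w^\pm|\le Ah$ on all of $\mathbb R^n\times J$.

Move $p_1$ to the origin. For $j\in\mathbb Z$ put
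$$\vartheta=\kappa/8,\qquad r_j=\bar r\,\vartheta^j,\qquad\lambda_j=2A\,\vartheta^{\omega j},$$
where $\omega\le\min\{\epsilon,\gamma\}$ and $\bar r\le\frac12$ are small positive numbers to be chosen. We construct nested intervals $[l_j,l_j+\lambda_j]$ such that
$$w^+\ge l_jh,\qquad w^-\le(l_j+\lambda_j)h\qquad\text{in }Q_{r_j}\cap(\mathbb R^n\times J). \tag{13}$$
For $j\le0$ take $l_j=-\lambda_j/2$. Suppose the intervals are constructed up to some $j\ge0$. With $r=r_j$, let
$$g^+(x,t)=\frac{(w^+-l_jh)(rx,r^{2s}t)}{\lambda_jM(r)},\qquad g^-(x,t)=\frac{\big((l_j+\lambda_j)h-w^-\big)(rx,r^{2s}t)}{\lambda_jM(r)} .$$
In $Q_1$ we have $g^\pm\ge0$. Since $A(2r)^\gamma\le\lambda_j/2$, we also have $g^++g^-\ge h_r/2$ there. By Lemma 7,
$$Hg^\pm\ge-Ar^\epsilon/\lambda_j\ge-\bar r^{\,\epsilon}\qquad\text{in }Q_1\cap\{h_r>0\}.$$

Let $|t|<1$ and $\vartheta^{1-i}\le|x|<\vartheta^{-i}$ with $i\ge1$. Then (13) at level $j-i$ and the nesting of the intervals give
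$$g^\pm\ge-\big(\lambda_{j-i}/\lambda_j-1\big)h_r\ge-\big((|x|/\vartheta)^\omega-1\big)h_r .$$
By the growth bound in Lemma 7, the positive parts $G^\pm=(g^\pm)_+$ therefore satisfy
$$HG^\pm\ge-\bar r^{\,\epsilon}-C\int_{|y|\ge1}\frac{(|y|/\vartheta)^\omega-1}{|y|^{n+\epsilon}}\,dy\qquad\text{in }Q_{1/2}\cap\{h_r>0\}, \tag{14}$$
with $C$ universal. The right side tends to $0$ as $\bar r,\omega\to0$. On the same set, the growth bound shows that $H\min\{h_r,1\}$ is universally bounded.

We apply Lemma 2 with $Q=Q_{2\vartheta}$ and $Q'=Q_\vartheta$. We take $I$ to be the common time interval of $Q$ and $Q^*$, $\eta$ supported in $B_\vartheta(e/4)$, and $U=\{h_r>0\}\cap(B_{1/2}\times I)$.

On $\overline{Q^*}$ we have $G^++G^-\ge c/2$. So one of the two functions, call it $G$, satisfies $\int\eta\,G\ge c/4$ at the initial time of $I$. Take $g=4G/c$, and let $w$ be a small universal multiple of $\min\{h_r,1\}$. For small $\bar r$ and $\omega$, (14) gives $Hg\ge-\delta$ in $U$. Lemma 2 yields
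$$G\ge c_*h_r\quad\text{in }Q_\vartheta,\qquad c_*>0\text{ universal}.$$
We also require $1-\vartheta^\omega\le c_*$. If $G=G^+$, set $l_{j+1}=l_j+\lambda_j-\lambda_{j+1}$. If $G=G^-$, set $l_{j+1}=l_j$. In both cases (13) holds at level $j+1$.

Let $L(p_1)$ be the common point of the intervals. For $j\ge0$, (13) and $|w^+-w^-|\le\lambda_jh$ give $|w^\pm-L(p_1)h|\le2\lambda_jh$ in $Q_{r_j}$. For $r\le1$, the cylinder $Q_r$ contains the Euclidean ball of radius $r^{2s}$. The lemma follows with $\alpha=\omega/(2s)$. ∎

## 6. Proof of the theorem

Non-regular points satisfy (ii) by Proposition 5, and the regular set is open. Alternatives (i) and (ii) exclude each other. It therefore remains to prove (i) and the other assertions at a regular point $p_0$.

### Step 1: the free boundary

By (4), Lemma 8 applies to $w^+=w^-=\partial_{x_i}v$, with $\gamma=1$. For $p_1\in\Gamma$ near $p_0$ we get vectors $b(p_1)$ such that
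$$|\nabla v-b(p_1)h|\le C|p-p_1|^\alpha h. \tag{15}$$
In particular $N(p_1)=\{b(p_1)\}$, and $b$ is $C^\alpha$ on $\Gamma$. Since $p_0$ is regular, $b(p_0)\ne0$. From now on let
$$e=b(p_0)/|b(p_0)|,\qquad a=1/|b(p_0)|>0 .$$

So far $\alpha$ depends on $\kappa$; we remove this dependence. Let $\xi=(y,\theta)$ with $|y-e|\le\frac12$. By (15), $\partial_\xi v=(b(p_0)\cdot y+o(1))\,h$ as $p\to p_0$ and $\theta\to0$, and $b(p_0)\cdot y\ge|b(p_0)|/2$. So (10) holds for these $\xi$, and gives $h(p+r\xi)\ge(1-o(1))h(p)$ as also $r\to0$. Thus (11) holds with $\kappa=\frac14$ in a smaller neighbourhood. Applying Lemma 8 again gives (15) with $\alpha=\alpha(n,s)$.

For $C'$ large and $y$ small, (15) shows that $v$ is nonincreasing along the segment from $p_1$ to $p_1+(y,\,-b(p_1)\cdot y-C'|y|^{1+\alpha})$. So $v$ vanishes on this segment. Together with (5), this gives
$$-C'|y|^{1+\alpha}\le\tau(x_1+y)-\tau(x_1)+b(p_1)\cdot y\le\Lambda|y|^2 .$$
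Hence $\tau\in C^{1,\alpha}$ near $x_0$, with $\nabla\tau=-b\ne0$. By the implicit function theorem, $\Gamma$ is a graph in the direction $e$ of a $C^{1,\alpha}$ function of $(x',t)$.

### Step 2: the expansion

Decrease $\alpha$ so that $\alpha\le\min\{2s-1,1-s\}$, and put $\gamma=\alpha s/2$.

Apply Whitney's extension theorem [St, Ch. VI, §2] on a compact piece of $\Gamma$ around $p_0$, prescribing the value $0$ and the gradient $(-\nabla\tau,1)$. It gives a bounded function $\rho\in C^{1,\alpha}(\mathbb R^{n+1})$ such that, near $p_0$,
$$\Omega=\{\rho>0\},\qquad|\nabla\rho|\ge c,\qquad|D^2\rho|\le C\rho^{\alpha-1}\ \text{ in }\Omega .$$
Multiplying $\rho$ by a small constant, we may assume $\rho_+^\gamma\le\frac12$ everywhere.

Let $\beta\in\{s,s+\gamma\}$, so that $\beta<1$ and $(1+\alpha)\beta<2s$. Fix $(x,t)\in\Omega$ near $p_0$. Put $d=\rho(x,t)$ and $\ell(y)=d+\nabla\rho(x,t)\cdot y$. Then
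$$\big|\rho_+^\beta(x+y,t)-\ell_+^\beta(y)\big|\le\begin{cases}C\,d^{\beta+\alpha-2}|y|^2,&|y|\le c\,d,\\[2pt] C\,|y|^{(1+\alpha)\beta},&|y|>c\,d.\end{cases}$$
Integrate this against $k_0$, apply (L4) to $\ell_+^\beta$, and use $|\partial_t\rho^\beta|\le Cd^{\beta-1}$. We obtain
$$H\rho_+^\beta=\rho^{\beta-2s}\big(-\nu_\beta|\nabla\rho|^{2s}+O(\rho^{2\gamma})\big)\qquad\text{in }\Omega\text{ near }p_0 .$$
Since $\nu_s=0<\nu_{s+\gamma}$, the functions
$$\psi^\pm=\rho_+^s\mp\rho_+^{s+\gamma}$$
satisfy $H\psi^+\ge0\ge H\psi^-$ in $\Omega$ near $p_0$. Both are comparable to $\rho_+^s$.

Take a small ball $B$ centred at $x_0$, and $\eta$ supported in $B\cap\{v(\cdot,t_0)>0\}$. Take a short interval $I\ni t_0$ with $\operatorname{supp}\eta\times\overline I\subset\Omega$. Apply Lemma 2 with $Q=B\times I$ and $U=Q\cap\Omega$, to multiples of the pairs $(w,g)=(\psi^-,h)$ and $(w,g)=(h,\psi^+)$. This gives
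$$c\,\rho_+^s\le h\le C\rho_+^s\qquad\text{near }p_0. \tag{16}$$

By (16), Lemma 8 applies to $w^\pm=\psi^\pm$ with $\kappa=\frac14$, and the resulting number $L(p_0)$ is positive. Move $p_0$ to the origin. Since $\rho=c\,(x\cdot e+at)+O(|p|^{1+\alpha})$, we conclude that
$$v_t=c_1\,(x\cdot e+at)_+^s+O(|p|^{s+\alpha'}),\qquad c_1>0,\quad\alpha'=\alpha'(n,s)>0 .$$
Integrate in time from $-(K+1)|p|$, where both $v$ and $(x\cdot e+at)_+$ vanish:
$$v=\frac{c_1}{a(1+s)}\,(x\cdot e+at)_+^{1+s}+O(|p|^{1+s+\alpha'}).$$
After decreasing $\alpha$ below $\alpha'$, this is the stated expansion. It implies (i), because $r^{2s}=o(r)$.

### Step 3: $C^{1+s}$ regularity

By (4) and (16), $|Dv|\le C\rho_+^s$ near $p_0=0$. Fix a small $r$. Let $\partial$ be any unit directional derivative in space-time. For small $\xi\in\mathbb R^{n+1}$ put
$$W(p)=\big(\partial v(p+\xi)-\partial v(p)-C_1|\xi|^s\big)_+ .$$
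If $C_1$ is large, then $W(p)=0$ for $p\in Q_{2r}$ unless both $p$ and $p+\xi$ lie in $\Omega$. Since $H\partial v=\partial f$ in $\Omega$, (L2) gives $HW\le C|\xi|$ in $Q_{2r}$.

The function $v$ is Lipschitz and semiconvex, uniformly in $x$. So $D^2v$ is a measure whose total variation is uniformly bounded on cylinders of a fixed size. Consequently
$$\int_{|t|<(2r)^{2s}}\int_{\mathbb R^n}W\,k_1\le\int_{|t|<(2r)^{2s}}\int_{\mathbb R^n}|Dv(p+\xi)-Dv(p)|\,k_1\le C|\xi| .$$
By (L3), $W\le C|\xi|$ in $Q_r$. Since $\partial$ is arbitrary, $|Dv(p+\xi)-Dv(p)|\le C|\xi|^s$ in $Q_r$. Thus $u=v+\varphi\in C^{1+s}_{x,t}(Q_r(p_0))$, and the theorem is proved. ∎
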